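\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Confidence Intervals for Bagging with Large Bags:\\ Valid Coverage without Normality or Extra Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagging is commonly run with bags that hold a fixed fraction $p$ of the data. The bagged estimator then need not be asymptotically normal, and intervals that are valid for small bags can have coverage close to zero. We construct a confidence interval for the expected value of a bagged estimator that is asymptotically valid for every $p<1$, for bags drawn with or without replacement. Its endpoints are explicit weighted averages of the sorted outputs of the ensemble. It needs no further evaluation of the base learner, and the number of bags may diverge arbitrarily slowly. We assume only that the standardized output is uniformly integrable and that no single observation has a non-negligible effect on its resampling distribution. No limit law, smoothness or bound on the dimension is required. For asymptotically linear learners and bags drawn without replacement, the 95\% interval is less than 1\% longer than the normal interval with known variance. We also find a sharp threshold: valid intervals with length bounded by a multiple of the $L^q$ deviation of the base learner exist if $q>1/(1-p)$ and do not exist if $q<1/(1-p)$. For the ordinary bootstrap the critical exponent is $e$. Applications include random forests, stochastic programs with multiple optima, and estimation after model selection.
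\end{abstract}

\section{Introduction}

Bagging \cite{Br96} trains a base learner on many random resamples of the data, called bags, and averages the results. It underlies random forests \cite{Br01}, bootstrap smoothing after model selection \cite{Ef}, and resampled bounds in stochastic optimization \cite{LQ}. In these uses the bag size $k$ is often comparable to the sample size $n$. Breiman's original scheme puts about 63\% of the observations in each bag.

A user of bagging would like an interval for the expected value of the ensemble that has correct coverage and costs little beyond the ensemble. RoyChowdhury and Lam \cite{RL} recently obtained one from the cheap bootstrap \cite{Lam}. Their guarantee needs $k=o(n^{1/4})$ and a learner that moves by $O(1/k)$ when one observation is replaced. Other analyses allow larger bags, but they also rest on the bagged estimator being asymptotically a sum of independent terms.

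When $k$ is proportional to $n$, this property fails for many of the learners that bagging was designed for. The terms of every order in the Hoeffding decomposition can then survive, and the limit law, if there is one, is in general not normal and depends on local parameters \cite{BY}. Proposition~\ref{prop:fail} shows that the coverage of the cheap bootstrap can be arbitrarily close to zero in this regime, even for the stable learners of \cite{RL}.

This paper gives a valid interval for large bags. We sort the outputs that the ensemble has already produced and average them with weights that depend only on the number of bags, the sampling fraction and the confidence level. There are three main results.
\begin{enumerate}
\item The interval has asymptotic coverage at least $1-\alpha$ for every learner whose standardized output is uniformly integrable and whose resampling distribution is not dominated by one observation (Theorems~\ref{thm:wor} and~\ref{thm:wr}). Neither condition can be dropped.
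\item When the learner is asymptotically linear and bags are drawn without replacement, the interval is equivalent to the normal interval with known variance, with $1.979$ in place of $1.960$ (Theorem~\ref{thm:length}).
\item If a bag holds a fraction $p$ of the data, the length is at most a constant times the $L^q$ deviation of the outputs for every $q>1/(1-p)$. No valid procedure achieves this for $q<1/(1-p)$, whatever its computational budget (Theorems~\ref{thm:length} and~\ref{thm:lower}).
\end{enumerate}
Small bags are handled by averaging them in groups. In particular, the stable non-degenerate learners of \cite{RL} are covered whenever $\limsup k/n<1$.

The coverage proof has two ingredients. The first is a representation theorem. Finitely many features of the resampling distribution, viewed as functions of the data, behave on the probit scale like Lipschitz functions of a Gaussian vector. The dimension and the functions are unknown, but the Lipschitz constant $\sqrt{p/(1-p)}$ is fixed by the sampling scheme. The second is a dimension-free confidence bound for the mean of a function of a Gaussian vector, which we derive from the localization lemma of Lov\'asz and Simonovits \cite{LS}. At no point is the sampling distribution estimated.

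Section~\ref{sec:setup} sets up the problem and Section~\ref{sec:existing} reviews earlier approaches. Section~\ref{sec:approach} defines the interval, and Section~\ref{sec:theory} states its guarantees. Section~\ref{sec:app} gives applications and Section~\ref{sec:summary} discusses limitations. All proofs are in the Appendix.

\section{Problem Setup}\label{sec:setup}

We observe i.i.d.\ data $\xi_1,\dots,\xi_n$ in a measurable space $\Xi$. A base learner is a real measurable function $H_k(x_1,\dots,x_k;\omega)$, where $\omega$ is an independent random seed. The space, the data distribution and the learner may all change with $n$.

\subsection{Bagging Procedure}

A bag is a uniformly random $k$-tuple of indices from $\{1,\dots,n\}$, drawn either without or with replacement. Let $S$ be its set of distinct indices and let $\pi_n=\pr(1\in S)$. Thus $\pi_n=k/n$ without replacement and $\pi_n=1-(1-1/n)^k$ with replacement. Running the learner on $D=D_n$ independent bags with independent seeds gives outputs $Y_1,\dots,Y_D$. The bagged estimator and its target are
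\[
\widehat W=\frac1D\sum_{d=1}^D Y_d,\qquad W=\E\widehat W .
\]
Without replacement, $W$ equals $W_k=\E H_k(\xi_1,\dots,\xi_k;\omega)$, the target of \cite{MH,RL}. With replacement, $W$ is the mean of the corresponding V-statistic. For large bags it can differ from $W_k$, because bags contain ties.

\subsection{Validity Notion}

Fix $\alpha\in(0,1/2)$. We call an interval $[I^-,I^+]$ \emph{valid} if
\begin{equation}\label{eq:valid}
\limsup_{n\to\infty}\pr(I^+<W)\le\alpha/2,\qquad
\limsup_{n\to\infty}\pr(I^->W)\le\alpha/2 .
\end{equation}
The probabilities are over the data, the bags and the seeds. A valid interval has asymptotic coverage at least $1-\alpha$.

\paragraph{Notation.} We write $Y$ for a generic output and $\E^*$ for expectation given the data. Put
\[
s_n=\E|Y-W|,\qquad Y^\circ=(Y-W)/s_n .
\]
The variable $Z$ is standard normal, with density $\phi$ and distribution function $\Phi$, and $z=\Phi^{-1}(1-\alpha/2)$. For bags drawn without replacement, $U_{n,k}=\E^*Y$ is the complete U-statistic. For a symmetric kernel, $g_k(\xi_1)=\E[H_k\mid\xi_1]-W_k$ and $\zeta_k=\Var g_k(\xi_1)$.

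\section{Existing Approaches and Challenges}\label{sec:existing}

Table~\ref{tab} compares the available guarantees with ours.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{3.4cm}p{2.7cm}p{4.2cm}p{3.2cm}}
\toprule
Approach & Bag size & Main requirement & Learner evaluations\\
\midrule
Normal interval \cite{MH,WA,PCM} & $o(n)$ & Dominant linear term & Depends on the variance estimator\\
Bagged stochastic programs \cite{LQ} & Up to order $n$ & For order $n$: Lipschitz cost, unique optimum & $\gg\sqrt n$\\
Cheap bootstrap \cite{RL} & $o(n^{1/4})$ & Differences $O(1/k)$, non-degeneracy & $B+1$ ensembles, each of size $\gg n/k$\\
This paper & Any fraction $p<1$ of the data & Assumptions~\ref{as:ui} and~\ref{as:inf} & One ensemble, $D\to\infty$\\
\bottomrule
\end{tabular}
\caption{Coverage guarantees for the mean of a bagged estimator.}\label{tab}
\end{table}

\subsection{Normal Intervals with Estimated Variance}

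Mentch and Hooker \cite{MH} prove asymptotic normality for $k=o(\sqrt n)$. Wager and Athey \cite{WA} treat honest forests with $k=n^\beta$, $\beta<1$, and Peng, Coleman and Mentch \cite{PCM} reach $k=o(n)$ under a condition on the linear term. Jackknife and half-sample methods are justified under related conditions in \cite{Ju,RS}. Xu, Zhu and Shao \cite{XZS} give an unbiased variance estimator for $k\le n/2$ and prove its ratio consistency for $k=o(\sqrt n)$. Efron \cite{Ef} gives a delta-method standard error for full-size bags. Lam and Qian \cite{LQ} allow $k$ of order $n$ for stochastic programs with Lipschitz cost and a unique optimum, where the learner is itself asymptotically linear. Outside such cases a variance estimate does not justify a normal interval.

\subsection{The Cheap Bootstrap}

The interval of \cite{RL} is $\widehat W\pm t_{B,1-\alpha/2}\{B^{-1}\sum_{b}(\widehat W^{*b}-\widehat W)^2\}^{1/2}$, where $\widehat W^{*1},\dots,\widehat W^{*B}$ are ensembles rebuilt on $B$ bootstrap samples. Its guarantee does not extend to large bags.

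\begin{proposition}\label{prop:fail}
Fix $p\in(0,1)$, $B\ge1$ and $\eps>0$. Draw bags without replacement, with $k/n\to p$ and $D\to\infty$. There are a data distribution and a bounded symmetric kernel, with differences at most $2/k$ in each argument and $\liminf k^2\zeta_k>0$, for which the cheap bootstrap interval has asymptotic coverage below $\eps$.
\end{proposition}

\subsection{Inference without a Normal Limit}

The work closest to ours in aim is that of Austern and Syrgkanis \cite{AS}. They describe the bootstrap distribution of statistics that can be approximated by functions with small derivatives up to order three. They show that the sampling law cannot in general be estimated, and they propose conservative intervals for the mean. Our conditions involve no derivatives and allow discontinuous learners. The HulC \cite{KBW} also avoids normality. It needs control of the median bias and about $\log_2(2/\alpha)$ disjoint batches, each of which would have to hold a whole bag. To our knowledge, no earlier interval is known to be valid for a comparably general class of learners with large bags.

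\section{Our Approach: The Reweighted Bagging Interval}\label{sec:approach}

\subsection{Main Procedure}\label{sec:proc}

Choose $p=p_n\ge\pi_n$. The default is $p=\pi_n$. Define
\begin{equation}\label{eq:psi}
L=\sqrt{\frac{p}{1-p}},\qquad T=|Z+z|,\qquad
\psi(u)=\E\,\Phi\bigl(\Phi^{-1}(u)+LT\bigr),\quad 0\le u\le1 .
\end{equation}
The function $\psi$ is continuous, increasing and concave, with $\psi(0)=0$ and $\psi(1)=1$. The interval is computed in three steps.
\begin{enumerate}
\item Sort the outputs as $Y_{(1)}\le\dots\le Y_{(D)}$.
\item Compute the weights $w_d=\psi(d/D)-\psi((d-1)/D)$.
\item Return
\begin{equation}\label{eq:I}
[I^-,I^+]=\Bigl[\ \sum_{d=1}^D w_dY_{(d)},\ \ \sum_{d=1}^D w_dY_{(D+1-d)}\Bigr].
\end{equation}
\end{enumerate}
The weights decrease and sum to one, so the interval contains $\widehat W$.

\paragraph{Grouping.} The length of \eqref{eq:I} reflects the spread of the outputs. If the bags are small or the learner is noisy, one should first average in groups, as in the ``little bags'' of \cite{SL,ATW}. Choose $m$ with $k\le m<n$. Draw $D$ subsamples of size $m$, and inside each draw $G$ bags of size $k$, all without replacement. Let $Y_d$ be the average of the $G$ outputs from the $d$th subsample, and use \eqref{eq:I} with $p=m/n$. A group average is itself a randomized learner of order $m$ with mean $W_k$, so this is a special case of the procedure above. All $DG$ evaluations contribute to $\widehat W$.

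\subsection{Explanation of the Weights}

Suppose that the data matter only through a normalized sum $X\sim N(0,1)$. The normalized sum over a bag is then $\sqrt p\,X+\sqrt{1-p}\,Z'$, with $Z'$ an independent standard normal. Suppose also that the output is an increasing function of this sum. The map $u\mapsto\Phi(\Phi^{-1}(u)+Lt)$, known in actuarial science as the Wang transform \cite{Wa}, turns the tail probabilities of the output at data $X$ into those at data $X+t$. It does so without knowledge of the learner.

If $X$ sits at its lower quantile $-z$, then $X+(Z+z)$ is a fresh draw of the data. Averaging the transformed means over $t=Z+z$ therefore gives exactly $W$ when $X=-z$, and at least $W$ when $X>-z$. This is an upper confidence bound.

A general learner depends on many features of the data and is monotone in none of them. The content of our main theorem is that replacing $Z+z$ by $|Z+z|$ is enough to cover all such learners.

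\section{Main Theory}\label{sec:theory}

\subsection{Coverage for Bagging without Replacement}

\begin{assumption}[Uniform integrability]\label{as:ui}
We have $0<s_n<\infty$, and $r(K):=\sup_n\E(|Y^\circ|-K)_+\to0$ as $K\to\infty$.
\end{assumption}

The scale $s_n$ is arbitrary and need not be known. The assumption holds, with $s_n$ of the order of the standard deviation of $Y$, whenever $(Y-W)^2/\Var Y$ is uniformly integrable. Bounded kurtosis is enough.

\begin{assumption}[No dominant observation]\label{as:inf}
For every Lipschitz function $\varphi:\R\to[0,1]$, the quantities
\[
\Delta_i=\E^*\varphi(Y^\circ)-\E^*[\varphi(Y^\circ)\mid i\notin S]
\]
satisfy $\max_{i\le n}|\Delta_i|\to0$ in probability.
\end{assumption}

Here $\Delta_i$ compares the average over all bags with the out-of-bag average for observation $i$. No rate of convergence is required. The sum $\sum_i\Delta_i^2$ is bounded for every learner (Lemma~\ref{lem:inf}), so only boundedly many $|\Delta_i|$ can exceed a given level. The assumption excludes these few exceptions.

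\begin{assumption}[Design]\label{as:design}
We have $\pi_n\le p_n$, the sequence $p_n$ is bounded away from $0$ and $1$, and $D\to\infty$.
\end{assumption}

\begin{theorem}\label{thm:wor}
Let the bags be drawn without replacement. Under Assumptions~\ref{as:ui}--\ref{as:design}, the interval \eqref{eq:I} satisfies \eqref{eq:valid}. In particular,
\[
\liminf_{n\to\infty}\pr\bigl(W_k\in[I^-,I^+]\bigr)\ge1-\alpha .
\]
The calibration is sharp: if $p_n=k/n\to p\in(0,1)$, the supremum of $\limsup_n\pr(I^+<W_k)$ over the problems satisfying the assumptions equals $\alpha/2$.
\end{theorem}

Neither of the first two assumptions can be removed. If $Y$ is the indicator of an event of positive probability $o(1/D)$, only Assumption~\ref{as:ui} fails, and the interval is $\{0\}$ with probability tending to one. Next, let $Y$ indicate that the bag contains a marked observation, where marks have probability $\lambda/n$ and $k/n\to p$. Now only Assumption~\ref{as:inf} fails. The interval is $\{0\}$ with probability tending to $e^{-\lambda}$, while $W\to1-e^{-p\lambda}$.

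\subsection{Coverage for Bagging with Replacement}

\begin{theorem}\label{thm:wr}
Let the bags be drawn with replacement. Under Assumptions~\ref{as:ui}--\ref{as:design}, the interval \eqref{eq:I} satisfies \eqref{eq:valid} for $W=\E\widehat W$.
\end{theorem}

This includes Breiman's scheme $k=n$, for which $\pi_n\to1-1/e$. No condition is placed on how the learner treats ties.

The next proposition gives two ways to check Assumption~\ref{as:inf} under either scheme. The first restricts the learner. The second restricts only its input.

\begin{proposition}\label{prop:crit}
Suppose $\limsup\pi_n<1$ and $0<s_n<\infty$. Each of the following implies Assumption~\ref{as:inf}.
\begin{enumerate}
\item[(a)] Let $Y^{(i)}$ be the output, with the same seed, after all copies of $\xi_i$ in the bag are replaced by one fresh observation $\xi'$. With $\E_\omega$ denoting the average over the seed,
\[
\max_{i\le n}\E_\omega\min\{1,|Y-Y^{(i)}|/s_n\}\to0\quad\text{in probability}.
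\]
\item[(b)] The learner passes each argument independently through a Markov kernel $\mathcal K_n$ and then applies an arbitrary procedure. For every $\eps>0$,
\[
\min_{i\le n}\#\{j: d_{\mathrm{TV}}(\mathcal K_n(\xi_i),\mathcal K_n(\xi_j))\le\eps\}\to\infty\quad\text{in probability}.
\]
\end{enumerate}
\end{proposition}

\subsection{Length of the Interval and a Sharp Threshold}

Write $\hat s_q=(D^{-1}\sum_d|Y_d-\widehat W|^q)^{1/q}$. Note that $\E\hat s_q^{\,q}\le2^q\|Y-W\|_q^q$.

\begin{theorem}\label{thm:length}
\emph{(a)} If $q>1/(1-p)$, then $c_q:=\|\psi'-1\|_{L^{q/(q-1)}(0,1)}$ is finite, and for every realization
\[
[I^-,I^+]\subseteq[\widehat W-c_q\hat s_q,\ \widehat W+c_q\hat s_q].
\]
For $p<1/2$ we have $c_2^2=\E\exp(L^2TT')-1$, where $T'$ is an independent copy of $T$.

\emph{(b)} Draw bags without replacement, with $p_n=k/n\to p\in(0,1)$ and $D\to\infty$. Suppose
\[
(Y-W)/\sigma_n=k^{-1/2}\sum_{i\in S}g(\xi_i)+o_p(1),
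\]
where $g$ may depend on $n$, has mean $0$ and variance $1$, and satisfies $\E[g^2;|g|>\eps\sqrt n]\to0$ for all $\eps>0$. Suppose also that $\|Y-W\|_q=O(\sigma_n)$ for some $q>1/(1-p)$. Then
\[
\frac{\widehat W-W}{\sqrt p\,\sigma_n}\Rightarrow N(0,1),\qquad
I^\pm=\widehat W\pm\bigl(\E T+o_p(1)\bigr)\sqrt p\,\sigma_n .
\]
\end{theorem}

We have $\E T=z+2\{\phi(z)-z\Phi(-z)\}$. For $\alpha=0.05$ this is $1.9789$, against $z=1.9600$. In the setting of part (b), the interval is thus $0.96\%$ longer than the normal interval with known variance, and its limiting coverage is $95.2\%$. With replacement and $k=n$, the same calculation for a sample mean gives a length ratio of about $1.32$. The ratio is larger because the interval must also protect learners that ignore multiplicities.

The exponent in part (a) cannot be improved by any method.

\begin{theorem}\label{thm:lower}
Consider either sampling scheme with $\pi_n\to p\in(0,1)$, and let $1<q<1/(1-p)$. For all $C,\eps>0$ there are one learner and finitely many sequences of data distributions $P_0,\dots,P_M$, each satisfying Assumptions~\ref{as:ui} and~\ref{as:inf}, with the following property. If an interval $J_n$ is any randomized function of the data and has asymptotic coverage at least $1-\alpha$ under every $P_j$, then under $P_0$
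\[
\liminf_{n\to\infty}\pr\bigl(\mathrm{length}(J_n)\ge C\|Y-W\|_q\bigr)\ge1-2\alpha-\eps .
\]
\end{theorem}

Take $q=2$. If bags hold less than half of the data, a fixed multiple of the standard deviation across bags is a valid error bar for all learners satisfying our assumptions. If bags hold more than half, no multiple is valid. For the ordinary bootstrap, $1/(1-p)=e$, so third absolute moments suffice and second moments do not.

\subsection{Roadmap of the Coverage Proof}

For a function $f$ of independent variables, let $\nabla_if=f-\E_if$, where $\E_i$ integrates out the $i$th variable. Define the seminorm
\[
\Lambda(f)=\Bigl(\sum_i\E|\nabla_if|^3\Bigr)^{1/3}.
\]
For a symmetric kernel $h$ of order $m$, let $U_n(h)$ be its average over all $m$-subsets of the data. Under Assumption~\ref{as:inf}, each resampling average $\E^*\varphi(Y^\circ)$ is close to a U-statistic with $\Lambda\to0$. The first ingredient describes all such statistics.

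\begin{theorem}[Gaussian representation]\label{thm:rep}
Let $m/n\to p\in(0,1)$ and fix $J$. For each $n$, let $h_1,\dots,h_J:\Xi^m\to[0,1]$ be symmetric, and suppose that $F_l=U_n(h_l)$ satisfies $\Lambda(F_l)\to0$ for each $l$. Then there are dimensions $M=M_n$ and functions $\Gamma_l=\Gamma_{l,n}:\R^M\to\R$, Lipschitz with constant $\sqrt{m/(n-m)}$, such that the Wasserstein distance between the laws of
\[
(F_1,\dots,F_J)\quad\text{and}\quad\bigl(\Phi(\Gamma_1(X)),\dots,\Phi(\Gamma_J(X))\bigr),\qquad X\sim N(0,I_M),
\]
tends to zero.
\end{theorem}

The passage from symmetric statistics to Gaussian chaos goes back to \cite{DM}, and our replacement argument follows \cite{Ro,MOO}. Hypercontractivity of the data is not available here. We avoid it by bounding the moments of the hybrid polynomials by those of the original ones. The Lipschitz property of Gaussian averages on the probit scale is known from \cite{BL}.

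The second ingredient is an exact inequality in Gaussian space.

\begin{theorem}[Gaussian confidence bound]\label{thm:gauss}
Let $X\sim N(0,I_M)$, $0<a\le1/4$ and $T_a=|Z+\Phi^{-1}(1-a)|$. Let $f:\R^M\to\R$ and $f^+:\R^M\times[0,\infty)\to\R$ be bounded and continuous, with $f^+$ nondecreasing in its second argument and
\[
f(y)\le f^+(x,|y-x|)\qquad\text{for all }x,y .
\]
Then $R(x)=\E f^+(x,T_a)$ satisfies $\pr\bigl(R(X)<\E f(X)\bigr)\le a$.
\end{theorem}

The upper endpoint $I^+$ is an integral of $\psi$ applied to the tail probabilities of the outputs. We discretize this integral and apply Theorem~\ref{thm:gauss} to
\[
f(x)=\sum_l\Phi(\Gamma_l(x)),\qquad f^+(x,t)=\sum_l\Phi(\Gamma_l(x)+Lt).
\]
For a single term, Gaussian isoperimetry would give such a bound. A mean involves all thresholds at once, and their exceptional events may differ. Theorem~\ref{thm:gauss} handles the sum without a union bound.

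\section{Applications}\label{sec:app}

\subsection{Stable Kernels of Any Order}

We first return to the kernels of \cite{RL}.

\begin{theorem}\label{thm:stable}
Let $H_k$ be a symmetric kernel that changes by at most $K/k$ when one argument is replaced, and suppose $\liminf k^2\zeta_k>0$. Use the grouped procedure with any $G\ge1$ and any $m\ge k$ such that $m/n\to p\in(0,1)$, and let $D\to\infty$. Then the interval is valid and has length $O_p(n^{-1/2}+(Gk)^{-1/2})$. If also $k=o(n)$ and $Gk/n\to\infty$, then
\[
I^\pm=\widehat W\pm(\E T+o_p(1))\,k\sqrt{\zeta_k/n}.
\]
\end{theorem}

For large bags, $m=k$ and $G=1$ give the ungrouped procedure. For small bags, any total budget of larger order than $n/k$ can be split so that $D\to\infty$ and $Gk/n\to\infty$.

\subsection{Random Forests}

The next result makes no assumption on how the trees are grown. It applies to greedy splits chosen from the responses, and equally to any other bounded learner.

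\begin{theorem}\label{thm:rf}
Let $H_k$ be any randomized learner with $|H_k|\le K$.
\begin{enumerate}
\item[(a)] \emph{Small bags.} Suppose $\liminf\Var H_k(\xi_1,\dots,\xi_k;\omega)>0$. Use the grouped procedure with $m=\lfloor n/3\rfloor$, $1\le G=o((n/k)^2)$ and $D\to\infty$. Then the interval is valid, and its length is $O_p(\{\Var U_{n,k}+1/G\}^{1/2})$.
\item[(b)] \emph{Large bags.} Under either scheme, suppose that Assumption~\ref{as:design} holds and $\liminf\Var Y>0$. The interval is valid in each of the following cases.
\begin{enumerate}
\item[(i)] The learner sees each observation only through a category, and the smallest category probability is of larger order than $(\log n)/n$.
\item[(ii)] The data have a fixed density on $[0,1]^r$ that is bounded away from zero. Each argument is perturbed by independent $N(0,b_n^2I_r)$ noise before training, where $nb_n^r/\log n\to\infty$.
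\end{enumerate}
\end{enumerate}
In part (b), the boundedness and variance conditions may be replaced by Assumption~\ref{as:ui}.
\end{theorem}

\subsection{Optimal Values in Stochastic Optimization}

Let $H^*=\inf_{x\in\mathcal X}\E h(x,\xi)$ and $H_k=\inf_{x\in\mathcal X}k^{-1}\sum_{i\le k}h(x,\xi_i)$, so that $W_k\le H^*$. We assume that $H_k$ and the envelope $\bar h(\xi)=\sup_x|h(x,\xi)|$ are measurable.

\begin{theorem}\label{thm:saa}
Draw bags without replacement, with $p_n=k/n\to p\in(0,1)$ and $D\to\infty$. If $\sup_n\E\bar h(\xi)^4<\infty$ and $\liminf k\Var H_k>0$, the interval is valid for $W_k$. In particular, $\liminf\pr(I^-\le H^*)\ge1-\alpha/2$.
\end{theorem}

The feasible set may grow with $n$, the cost may be discontinuous, and there may be any number of optimal or nearly optimal solutions.

\subsection{Estimation after Model Selection}

Pretest, hard-thresholding and best-subset estimators of a mean vector are discontinuous functions of a normalized sum. They are standard examples for bagging \cite{BY,Ef}.

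\begin{theorem}\label{thm:sel}
Let $\xi_i=\theta/\sqrt n+\epsilon_i\in\R^r$, where $\theta$ is fixed and $\epsilon_i$ has a fixed centered law with nonsingular covariance and all moments finite. Let $H_k=\Psi(k^{-1/2}\sum_{i\le k}x_i)$, where $\Psi$ has polynomial growth, is continuous almost everywhere, and is not almost everywhere constant. Under either scheme, if $p_n=\pi_n\to p\in(0,1)$ and $D\to\infty$, the interval is valid.
\end{theorem}

\section{Summary and Discussion}\label{sec:summary}

The outputs of an ensemble with large bags yield a valid interval for its mean even when the ensemble is far from normal. The sampling scheme limits how fast the resampling distribution can move with the data, and this limit is all that the interval uses.

The results have several limitations. They are asymptotic and give no rate, and we report no simulations. Since the endpoints lie within the range of the outputs, a large $D$ will be needed in practice when $p$ is large. The target is the mean of the ensemble, so its bias relative to a regression function or a true parameter needs a separate analysis. We have not verified Assumption~\ref{as:inf} for fully grown trees on unperturbed continuous data with large bags. Finally, the critical case $q=1/(1-p)$ of Theorems~\ref{thm:length} and~\ref{thm:lower} is left open.

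\begin{thebibliography}{99}\small
\bibitem{ATW} S. Athey, J. Tibshirani and S. Wager. Generalized random forests. \emph{Ann. Statist.} 47 (2019), 1148--1178.
\bibitem{AS} M. Austern and V. Syrgkanis. Asymptotics of the empirical bootstrap method beyond asymptotic normality. arXiv:2011.11248.
\bibitem{BL} D. Bakry and M. Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123 (1996), 259--281.
\bibitem{Bo} J. Bourgain. Walsh subspaces of $L^p$-product spaces. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1979--80.
\bibitem{Br96} L. Breiman. Bagging predictors. \emph{Machine Learning} 24 (1996), 123--140.
\bibitem{Br01} L. Breiman. Random forests. \emph{Machine Learning} 45 (2001), 5--32.
\bibitem{BY} P. B\"uhlmann and B. Yu. Analyzing bagging. \emph{Ann. Statist.} 30 (2002), 927--961.
\bibitem{Ca} L. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214 (2000), 547--563.
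\bibitem{DM} E. B. Dynkin and A. Mandelbaum. Symmetric statistics, Poisson point processes, and multiple Wiener integrals. \emph{Ann. Statist.} 11 (1983), 739--745.
\bibitem{Ef} B. Efron. Estimation and accuracy after model selection. \emph{J. Amer. Statist. Assoc.} 109 (2014), 991--1007.
\bibitem{Ha} J. H\'ajek. Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 361--374.
\bibitem{IS} Yu. I. Ingster and I. A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{Ja} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{Ju} J. R. Juergens. Jackknife variance estimation for H\'ajek-dominated generalized U-statistics. arXiv:2509.12356.
\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits. Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13 (1995), 541--559.
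\bibitem{KBW} A. K. Kuchibhotla, S. Balakrishnan and L. Wasserman. The HulC: confidence regions from convex hulls. \emph{J. R. Stat. Soc. Ser. B} 86 (2024), 586--622.
\bibitem{Kw} S. Kwapie\'n. On Hoeffding decomposition in $L_p$. \emph{Illinois J. Math.} 54 (2010), 1205--1211.
\bibitem{Lam} H. Lam. A cheap bootstrap method for fast inference. arXiv:2202.00090.
\bibitem{LQ} H. Lam and H. Qian. Bounding optimality gap in stochastic optimization via bagging: statistical efficiency and stability. arXiv:1810.02905.
\bibitem{LS} L. Lov\'asz and M. Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms} 4 (1993), 359--412.
\bibitem{MH} L. Mentch and G. Hooker. Quantifying uncertainty in random forests via confidence intervals and hypothesis tests. \emph{J. Mach. Learn. Res.} 17(26) (2016), 1--41.
\bibitem{MOO} E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171 (2010), 295--341.
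\bibitem{PCM} W. Peng, T. Coleman and L. Mentch. Rates of convergence for random forests via generalized U-statistics. \emph{Electron. J. Stat.} 16 (2022), 232--292.
\bibitem{RS} D. M. Ritzwoller and V. Syrgkanis. Order-explicit linearization of high-dimensional U-statistics. arXiv:2405.07860.
\bibitem{Ro} V. I. Rotar'. Limit theorems for polylinear forms. \emph{J. Multivariate Anal.} 9 (1979), 511--530.
\bibitem{RL} A. RoyChowdhury and H. Lam. Enhancing statistical-computational balance in uncertainty quantification of bagging: a cheap bootstrap approach. arXiv:2610.16243.
\bibitem{SL} J. Sexton and P. Laake. Standard errors for bagged and random forest estimators. \emph{Comput. Statist. Data Anal.} 53 (2009), 801--811.
\bibitem{SBW} J. A. Soloff, R. F. Barber and R. Willett. Bagging provides assumption-free stability. \emph{J. Mach. Learn. Res.} 25 (2024).
\bibitem{WA} S. Wager and S. Athey. Estimation and inference of heterogeneous treatment effects using random forests. \emph{J. Amer. Statist. Assoc.} 113 (2018), 1228--1242.
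\bibitem{Wa} S. S. Wang. A class of distortion operators for pricing financial and insurance risks. \emph{J. Risk Insurance} 67 (2000), 15--36.
\bibitem{XZS} T. Xu, R. Zhu and X. Shao. On variance estimation of random forests with infinite-order U-statistics. \emph{Electron. J. Stat.} 18 (2024), 2135--2207.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Notation and Auxiliary Results}

For a square-integrable function $f$ of independent variables, $f^{=j}$ denotes the sum of the terms of order $j$ in its Hoeffding decomposition. If $h$ is symmetric of order $m$, then $h^{=j}=\sum_{A\subseteq[m],|A|=j}h^{(j)}(\xi_A)$ for a symmetric, completely degenerate kernel $h^{(j)}$. Put $F=U_n(h)$ and $a_j=\binom mj/\binom nj\le(m/n)^j$. Averaging over subsets gives
\begin{equation}\label{eq:hoef}
F^{=j}=a_j\!\!\sum_{A\subseteq[n],|A|=j}\!\!h^{(j)}(\xi_A),\qquad
\E[F^{=j}\mid\xi_1,\dots,\xi_m]=a_jh^{=j},\qquad
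\|F^{=j}\|_2^2=a_j\|h^{=j}\|_2^2 .
\end{equation}

Besides standard moment inequalities, we use four published results.
\begin{enumerate}
\item[(R1)] \emph{Localization} \cite{LS,KLS}. Let $f_1,f_2$ be lower semicontinuous integrable functions on $\R^M$ with positive integrals. Then there are $x_0,x_1\in\R^M$ and an affine function $\ell:[0,1]\to[0,\infty)$ such that $\int_0^1\ell(t)^{M-1}f_i((1-t)x_0+tx_1)\,dt>0$ for $i=1,2$.
\item[(R2)] \emph{Hoeffding projections} \cite{Bo,Kw}. On every product probability space, $\|f^{=j}\|_3\le C_j\|f\|_3$, where $C_j$ depends only on $j$.
\item[(R3)] \emph{Hypercontractivity} \cite[Chapter 5]{Ja}. A polynomial $Q$ of degree at most $\ell$ in Gaussian variables satisfies $\|Q\|_3\le2^{\ell/2}\|Q\|_2$.
\item[(R4)] \emph{Finite population limit theorem} \cite{Ha}. Let $x_1,\dots,x_n$ be an array of numbers with mean $\bar x$, such that $n^{-1}\sum(x_i-\bar x)^2\to1$ and $\max|x_i-\bar x|=o(\sqrt n)$. If $S$ is a uniform $k$-subset and $k/n\to p\in(0,1)$, then $k^{-1/2}\sum_{i\in S}(x_i-\bar x)\Rightarrow N(0,1-p)$.
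\end{enumerate}

The first bound in the next lemma is a form of the stability of bagging proved in \cite{SBW}.

\begin{lemma}\label{lem:inf}
Let $\varphi$ take values in $[0,1]$ and let $F=\E^*\varphi(Y^\circ)$. Under either scheme,
\[
\sum_i\Delta_i^2\le(1-\pi_n)^{-2},\qquad \Lambda(F)^3\le8(1-\pi_n)^{-2}\,\E\max_i|\Delta_i| .
\]
\end{lemma}

\begin{proof}
The indicators $B_i=\1\{i\in S\}$ are exchangeable and nonpositively correlated, with variance at most $1/4$. Their covariance matrix therefore has norm at most $1/2$. Put $c_i=\Cov^*(\varphi(Y^\circ),B_i)=(1-\pi_n)\Delta_i$. By Cauchy--Schwarz,
\[
|c|^2=\Cov^*\Bigl(\varphi(Y^\circ),\sum_ic_iB_i\Bigr)\le|c|,
\]
which gives the first bound. The out-of-bag average $F-\Delta_i$ does not depend on $\xi_i$. Hence $\nabla_iF=\nabla_i\Delta_i$ and $\|\nabla_iF\|_3\le2\|\Delta_i\|_3$. The second bound now follows from the first.
\end{proof}

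\begin{lemma}\label{lem:red}
Suppose that Assumptions~\ref{as:inf} and~\ref{as:design} hold, and put $m=\lceil np_n+n^{3/4}\rceil$. Under either scheme, for each Lipschitz $\varphi:\R\to[0,1]$ there are symmetric kernels $h:\Xi^m\to[0,1]$ such that $|\E^*\varphi(Y^\circ)-U_n(h)|\le n^{-1/2}$ and $\Lambda(U_n(h))\to0$.
\end{lemma}

\begin{proof}
Since $\E|S|\le np_n$ and $\Var|S|\le n/4$, we have $\pr(|S|>m)\le n^{-1/2}$. Let $F=\E^*\varphi(Y^\circ)$ and $F'=\E^*[\varphi(Y^\circ)\mid|S|\le m]$. Then $|F-F'|\le n^{-1/2}$, so $\Lambda(F-F')^3\le8n^{-1/2}$. By Lemma~\ref{lem:inf}, $\Lambda(F')\to0$.

Given a bag with $|S|\le m$, choose $A$ uniformly among the $m$-sets that contain $S$. The joint law of the bag and $A$ is invariant under permutations of $[n]$. Thus $A$ is uniform, and the conditional mean of $\varphi(Y^\circ)$ given $A$ and the data is $h(\xi_A)$ for one symmetric function $h$ with values in $[0,1]$. So $F'=U_n(h)$.
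\end{proof}

\subsection{Proof of Theorem \ref{thm:rep}}

\paragraph{Step 1: Gaussian versions.}
Choose a finite partition of $\Xi$ so fine that conditioning on the cells of all arguments changes each $h_l$ by at most $1/n$ in $L^2$. This replaces $F_l$ by a conditional expectation within $1/n$ of it in $L^2$. The conditioning commutes with each $\nabla_i$, so it does not increase $\Lambda$. We may therefore assume that $\Xi$ is finite, with $M+1$ atoms of positive mass.

Let $e=(e_1,\dots,e_M)$ be an orthonormal basis of the centered functions on $\Xi$. Every function $f$ of the data can be written uniquely as $Q(e(\xi_1),\dots,e(\xi_n))$, with $Q$ affine in each vector argument. The part of $Q$ of degree $j$ represents $f^{=j}$. Let $\eta_1,\dots,\eta_n$ be independent $N(0,I_M)$ vectors and put
\[
f^\sharp=Q(\eta_1,\dots,\eta_n).
\]
The map $f\mapsto f^\sharp$ is a linear isometry in $L^2$ and commutes with $U_n$.

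\paragraph{Step 2: an invariance principle.}
Call $\chi$ smooth if it is bounded with bounded derivatives up to order three. We claim that if $f_1,\dots,f_J$ have degree at most $\ell$, then
\begin{equation}\label{eq:inv}
|\E\chi(f_1,\dots,f_J)-\E\chi(f_1^\sharp,\dots,f_J^\sharp)|\le C(\chi,\ell,J)\sum_l\Lambda(f_l)^3 .
\end{equation}
Replace $e(\xi_i)$ by $\eta_i$ for $i=1,2,\dots$ in turn. At step $i$, write $Q_l=A_l+\langle B_l,x_i\rangle$, where $A_l$ and $B_l$ do not involve the $i$th argument $x_i$. Expand $\chi$ to second order around $(A_l)_l$. The vectors $e(\xi_i)$ and $\eta_i$ have the same mean and covariance and are independent of the other arguments, so the terms up to second order have equal expectations. The remainders are bounded by a constant times the third absolute moments of the polynomials $R_l=\langle B_l,x_i\rangle$, evaluated with some arguments Gaussian and the others not.

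Condition on the non-Gaussian arguments. Write $\E_\eta$ for integration over the Gaussian arguments, and $\E_\xi$ for integration over the original variables in the same positions. By (R3), the isometry and Jensen's inequality,
\[
\E_\eta|R_l|^3\le2^{3\ell/2}(\E_\eta R_l^2)^{3/2}=2^{3\ell/2}(\E_\xi R_l^2)^{3/2}\le2^{3\ell/2}\E_\xi|R_l|^3 .
\]
At the original arguments, $R_l=\nabla_if_l$. Taking expectations and summing over $i$ proves \eqref{eq:inv}.

\paragraph{Step 3: the Gaussian kernels are nearly $[0,1]$-valued.}
Drop the index $l$. Hoeffding projections and conditional expectations on coordinates commute with $\nabla_i$. For fixed $j$ we have $a_j\to p^j>0$, so (R2) and \eqref{eq:hoef} give
\[
\Lambda(F^{=j})\le C_j\Lambda(F)\to0,\qquad \Lambda(h^{=j})\le a_j^{-1}\Lambda(F^{=j})\to0 .
\]
The part of $F$ of degree above $\ell$ has $L^2$ norm at most $(m/n)^{\ell/2}$. Apply \eqref{eq:inv} to the remaining parts, and let $n\to\infty$ and then $\ell\to\infty$. This yields
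\begin{equation}\label{eq:Fsharp}
\E\chi(F_1,\dots,F_J)-\E\chi(F_1^\sharp,\dots,F_J^\sharp)\to0\qquad\text{for smooth }\chi .
\end{equation}

For $\rho\in(0,1)$, put $h_\rho=\sum_j\rho^jh^{=j}$. This is the mean of $h$ after each argument is redrawn independently with probability $1-\rho$, so $0\le h_\rho\le1$. Its part of degree above $\ell$ has norm at most $\rho^\ell$. The same argument gives $\E\chi(h_\rho)-\E\chi(h_\rho^\sharp)\to0$. Choose $\chi\ge0$ equal to $0$ on $[0,1]$ and to $1$ outside $[-\eps,1+\eps]$. It follows that the distance from $h_\rho^\sharp$ to $[0,1]$ tends to zero in probability. Since $\|h_\rho^\sharp\|_2\le1$, it tends to zero in $L^1$.

This holds for each fixed $\rho$, hence also along some sequence $\rho_n\to1$, common to the $J$ kernels. Let $\tilde h$ be $h_{\rho_n}^\sharp$ truncated to $[1/n,1-1/n]$. Then $\|\tilde h-h_{\rho_n}^\sharp\|_1\to0$.

\paragraph{Step 4: reduction to the sum.}
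Let $X=n^{-1/2}\sum_{i\le n}\eta_i$ and $Q_j=(F^{=j})^\sharp$. By \eqref{eq:hoef}, there is a symmetric tensor $\mathsf A$ with
\[
Q_j=\sum_{i_1<\dots<i_j}\langle\mathsf A,\eta_{i_1}\otimes\dots\otimes\eta_{i_j}\rangle,\qquad
\|Q_j\|_2^2=\binom nj|\mathsf A|^2\le(m/n)^j .
\]
Let $\eta'$ be a conditionally independent copy of $\eta$ given $X$. Then $(\eta,\eta')$ is jointly Gaussian, with $\Cov(\eta_i,\eta'_{i'})=I_M/n$ for all $i,i'$. By Wick's formula,
\[
\|\E[Q_j\mid X]\|_2^2=\E[Q_j(\eta)Q_j(\eta')]=\binom nj^2\frac{j!}{n^j}|\mathsf A|^2=\|Q_j\|_2^2\prod_{i<j}\Bigl(1-\frac in\Bigr).
\]
So $\|Q_j-\E[Q_j\mid X]\|_2\to0$ for fixed $j$. Since $X$ is symmetric in the $\eta_i$, we have $\E[(h^{=j})^\sharp\mid X]=\E[Q_j\mid X]$. Therefore
\[
\|F^\sharp-\E[h_{\rho_n}^\sharp\mid X]\|_2\le\sum_j\|Q_j-\rho_n^j\E[Q_j\mid X]\|_2\to0,
\]
because each term tends to zero and is at most $2(m/n)^{j/2}$. With Step 3, this gives
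\begin{equation}\label{eq:cond}
\|F^\sharp-\E[\tilde h\mid X]\|_1\to0 .
\end{equation}

\paragraph{Step 5: the Lipschitz bound.}
The function $\tilde h$ depends only on $\eta_1,\dots,\eta_m$. Given $X=x$, these vectors are jointly Gaussian, each with mean $x/\sqrt n$, and with covariance $(I_m-\1\1^\top/n)\otimes I_M$. The vector $\1$ is an eigenvector of $I_m-\1\1^\top/n$ with eigenvalue $1-m/n$. The Mahalanobis distance between the conditional means at $x$ and $y$ is thus $\sqrt{m/(n-m)}\,|x-y|$.

Regard $\tilde h$ as a randomized test between these two Gaussian laws, and put $\Gamma(x)=\Phi^{-1}(\E[\tilde h\mid X=x])$. By the Neyman--Pearson lemma,
\[
\Gamma(y)\le\Gamma(x)+\sqrt{m/(n-m)}\,|x-y| .
\]
By \eqref{eq:Fsharp} and \eqref{eq:cond}, the expectations of each smooth function under the two laws in the theorem differ by $o(1)$. Both laws live on the compact set $[0,1]^J$, so their Wasserstein distance tends to zero. \qed

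\subsection{Proof of Theorem \ref{thm:gauss}}

\paragraph{Step 1: a bound on a segment.}
Call a probability measure on a segment in $\R^M$ a \emph{needle} if its density in arclength $t$ is $e^{-t^2/2}$ times a log-concave function. A needle conditioned on a subsegment is again a needle. We claim that
\begin{equation}\label{eq:needle}
\int f\,d\nu\le R(b)\quad\text{if $b$ is the $u$-quantile of a needle $\nu$ and }a\le u\le1-a .
\end{equation}

Let $\tau$ be the increasing map with $\tau(Z)\sim\nu$. It is $1$-Lipschitz. This is the one-dimensional case of Caffarelli's theorem \cite{Ca}, and we recall a proof. Let $b$ be the $u$-quantile of $\nu$ for any $u\in(0,1)$. Let $v$ be the density of $\nu$, and let $v_0$ be the normal density with variance one and the same $u$-quantile. The ratio $v/v_0$ is log-concave, so on one side of $b$ it is at most its value at $b$. Both densities give that side the same mass. Hence $v(b)\ge v_0(b)=\phi(\Phi^{-1}(u))$, which says that $\tau'\le1$.

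It follows that $|\tau(Z)-b|\le|Z-\Phi^{-1}(u)|$. The law of $|Z+c|$ increases stochastically with $|c|$. For $a\le u\le1-a$, the right side is therefore stochastically at most $T_a$. So
\[
\int f\,d\nu\le\E f^+(b,|\tau(Z)-b|)\le\E f^+(b,T_a)=R(b),
\]
which is \eqref{eq:needle}.

\paragraph{Step 2: localization.}
Suppose the theorem fails. Then there is $c<\E f(X)$ with $\pr(R(X)<c)>a$. Let $\gamma$ be the density of $X$. Since $R$ is continuous, the functions $(\1\{R<c\}-a)\gamma$ and $(f-c)\gamma$ are lower semicontinuous. Both have positive integrals, so (R1) applies.

If $x_0=x_1$ in (R1), then $R(x_0)<c<f(x_0)$. This is impossible, since $f(x_0)\le f^+(x_0,0)\le R(x_0)$. So the segment is nondegenerate, and normalizing $\ell^{M-1}\gamma$ on it gives a needle $\nu$ with
\[
\nu(R\le c)>a,\qquad\int f\,d\nu>c .
\]

\paragraph{Step 3: splitting the needle.}
Let $V$ be the distribution function of $\nu$, and let $E$ be the closed subset of the segment where $R\le c$. By \eqref{eq:needle}, no point of $E$ has $V\in[a,1-a]$. Let $b_-$ be the last point of $E$ with $V\le1/2$, and let $b_+$ be the first with $V\ge1/2$. Put $u_-=V(b_-)$ and $u_+=1-V(b_+)$, with value $0$ if the point does not exist. Then $u_\pm<a$, while $u:=u_-+u_+\ge\nu(E)>a$. So both $u_-$ and $u_+$ are positive, and $a<u<2a\le1/2$.

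Cut the segment at the point where $V=u_-/u$. The two pieces have masses $u_-/u$ and $u_+/u$. Hence $b_-$ is the $u$-quantile of $\nu$ conditioned on the left piece, and $b_+$ is the $(1-u)$-quantile of $\nu$ conditioned on the right piece. By \eqref{eq:needle}, the two conditional means of $f$ are at most $R(b_-)\le c$ and $R(b_+)\le c$. This contradicts $\int f\,d\nu>c$. \qed

\subsection{Proofs of Theorems \ref{thm:wor} and \ref{thm:wr}}

We prove \eqref{eq:valid} for both schemes together. The interval is affine equivariant, so assume $W=0$ and $s_n=1$. It suffices to bound $\pr(I^+<0)$, since the other bound follows on replacing $Y$ by $-Y$. Passing to a subsequence, assume $p_n\to p\in(0,1)$.

Let $\psi_n$ be the function used in the interval. For $y>0$, let $\psi^y$ be the function \eqref{eq:psi} with the limiting $p$ and with $y$ in place of $z$. Then $\psi_n\to\psi^z$ uniformly. Fix $\eps\in(0,1/2)$ and $y<z$ with $a:=\Phi(-y)\le1/4$. Note that $\psi^z>\psi^y$ on $(0,1)$.

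\paragraph{Step 1: discretization.}
Let $\widehat S(t)=D^{-1}\#\{d:Y_d>t\}$. By \eqref{eq:I},
\[
I^+=\int_\R\bigl(\psi_n(\widehat S(t))-\1\{t<0\}\bigr)\,dt .
\]
Take a positive integer $K$ and a mesh $\delta$ such that $1/(8\delta)$ is an integer. Both will be chosen later, independently of $n$. For the grid points $t_l=l\delta\in[-K,K)$, define
\[
\varphi_l(x)=\min\{1,(x-t_l)_+/\delta\},\qquad F_l=\E^*\varphi_l(Y),\qquad \widehat F_l=D^{-1}\sum_d\varphi_l(Y_d).
\]
On $(t_l-\delta,t_l]$ we have $\widehat S\ge\widehat F_l$. To the right of these intervals the integrand is nonnegative. To their left it is at least $\widehat S-1$, because $\psi_n(u)\ge u$. Hence
\[
I^+\ge\delta\sum_l\psi_n(\widehat F_l)-K-\delta-\hat r,\qquad \hat r=D^{-1}\sum_d(|Y_d|-K)_+ .
\]
The function $\delta\sum_l\varphi_l(x)-K$ is $x$ truncated to $[-K,K]$. Since $\E Y=0$, this gives $\delta\sum_l\E F_l-K\ge-r(K)$. Also $\E(\widehat F_l-F_l)^2\le1/D\to0$. Therefore
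\begin{equation}\label{eq:disc}
I^+\ge A_n-\delta-r(K)-\hat r-o_p(1),\qquad A_n=\delta\sum_l\bigl(\psi^z(F_l)-\E F_l\bigr).
\end{equation}

\paragraph{Step 2: passage to Gaussian space.}
By Lemma~\ref{lem:red} and Theorem~\ref{thm:rep}, the law of $(F_l)_l$ is within $o(1)$ in Wasserstein distance of the law of $(\tilde F_l)_l$, where $\tilde F_l=\Phi(\Gamma_l(X))$. The functions $\Gamma_l$ are $L_n$-Lipschitz, with $L_n\to L=\sqrt{p/(1-p)}$. Apply Theorem~\ref{thm:gauss} with
\[
f(x)=\delta\sum_l\Phi(\Gamma_l(x)),\qquad f^+(x,t)=\delta\sum_l\Phi(\Gamma_l(x)+L_nt).
\]
Replacing $L_n$ by $L$ changes $R$ by a deterministic $o(1)$. So, with probability at least $1-a$,
\begin{equation}\label{eq:ga}
\delta\sum_l\bigl(\psi^y(\tilde F_l)-\E\tilde F_l\bigr)\ge-o(1).
\end{equation}

\paragraph{Step 3: a margin.}
We show that replacing $y$ by $z$ in \eqref{eq:ga} gains an amount that does not depend on $K$ or $\delta$. Choose $K_0$ with $r(K_0)\le1/8$, and put $\kappa=1/(4K_0)$. Since
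\[
\tfrac12=\E Y_+\le\tfrac18+K_0\pr(Y\ge\tfrac18)+r(K_0),
\]
we have $\pr(Y\ge1/8)\ge\kappa$. Likewise $\pr(Y\le-1/8)\ge\kappa$.

Call $l$ central if $-1/8\le t_l<1/8$. There are $1/(4\delta)$ central indices, and each has $\E F_l\in[\kappa,1-\kappa]$. For large $n$ it follows that $\E\Phi(\Gamma_l(X))\in[\kappa/2,1-\kappa/2]$. The Gaussian Poincar\'e inequality gives $\Var\Gamma_l(X)\le L_n^2$. By Chebyshev's inequality, these two facts bound $|\E\Gamma_l(X)|$. Hence $\E\Gamma_l(X)^2\le C_0$, where $C_0$ depends only on $\kappa$ and $L$.

With probability at least $1-\eps$, the average of $\Gamma_l(X)^2$ over the central indices is at most $C_0/\eps$. At least half of them then satisfy $\Gamma_l(X)^2\le2C_0/\eps$, and so
\begin{equation}\label{eq:margin}
\delta\sum_l(\psi^z-\psi^y)(\tilde F_l)\ge\frac18\min_{x^2\le2C_0/\eps}(\psi^z-\psi^y)(\Phi(x))=:4\beta>0 .
\end{equation}
The constant $\beta$ does not depend on $K$ or $\delta$.

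\paragraph{Step 4: conclusion.}
Add \eqref{eq:ga} and \eqref{eq:margin}, and return from $\tilde F_l$ to $F_l$ using the Wasserstein bound and the uniform continuity of $\psi^z$. This gives
\[
\liminf_n\pr(A_n\ge3\beta)\ge1-a-\eps .
\]
Now choose $\delta\le\beta/2$ and $K$ with $r(K)\le\eps\beta$. Then $\pr(\hat r>\beta)\le\eps$, and \eqref{eq:disc} gives $\limsup_n\pr(I^+<0)\le a+2\eps$. Letting $\eps\downarrow0$ and $y\uparrow z$ proves \eqref{eq:valid}.

\paragraph{Sharpness.}
Take standard normal data and $Y=\1\{k^{-1/2}\sum_{i\in S}\xi_i>t\}$, so that $W=\Phi(-t)$. Assumptions~\ref{as:ui} and~\ref{as:inf} hold, as shown in the proof of Theorem~\ref{thm:sel}. For binary outputs, $I^+=\psi_n(\widehat W)$. By (R4), this converges in law to $R_t(X)$, where $X\sim N(0,1)$ and
\[
R_t(x)=\pr\bigl(\sqrt p\,(x+T)+\sqrt{1-p}\,Z'>t\bigr)\le\Phi(\sqrt p\,(x+z)-t)+\Phi(\sqrt p\,(x-z)-t).
\]
For each $x<-z$, the right side is $o(\Phi(-t))$ as $t\to\infty$. Hence
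\[
\liminf_{t\to\infty}\liminf_{n\to\infty}\pr(I^+<W)\ge\Phi(-z)=\alpha/2 .
\]
This completes both proofs. \qed

\subsection{Proofs of Propositions \ref{prop:fail} and \ref{prop:crit}}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Let the data be independent random signs. Put $f(x)=\min\{1,(x-t)_+\}$ and $H_k=k^{-1/2}f(k^{-1/2}\sum_ix_i)$. This kernel is bounded, and its differences are at most $2/k$. By the central limit theorem, $kg_k(\pm1)\to\pm\pr(t<Z<t+1)$, so $\liminf k^2\zeta_k>0$. Also $\sqrt k\,W_k\to\E f(Z)\ge\Phi(-t-1)$.

The normalized sums of the data and of the $B$ bootstrap samples converge jointly to $X,X+X_1,\dots,X+X_B$, where $X,X_1,\dots,X_B$ are independent standard normals. By (R4), the $B+1$ bagged estimates, multiplied by $\sqrt k$, converge jointly to the values at these points of
\[
F(x)=\E f(\sqrt p\,x+\sqrt{1-p}\,Z)\le\Phi\Bigl(\frac{\sqrt p\,x-t}{\sqrt{1-p}}\Bigr).
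\]
The estimates are nonnegative, so the upper endpoint of the interval is at most $1+t_{B,1-\alpha/2}$ times the largest of them. For every $x$, $F(x)/\Phi(-t-1)\to0$ as $t\to\infty$. The asymptotic coverage is therefore below $\eps$ for large $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Let $Y^{i\to j}$ be the output after all copies of $\xi_i$ in the bag are replaced by $\xi_j$. This replacement maps the law of a bag given $j\notin S$ to its law given $i\notin S$. Hence
\begin{equation}\label{eq:swap}
\Delta_i-\Delta_j=\E^*\Bigl[\varphi\Bigl(\frac{Y-W}{s_n}\Bigr)-\varphi\Bigl(\frac{Y^{i\to j}-W}{s_n}\Bigr)\Bigm| j\notin S\Bigr].
\end{equation}

(a) Put $R_j=\max_i\E_\omega\min\{1,|Y-Y^{i\to j}|/s_n\}$. Averaging \eqref{eq:swap} over $j$ gives
\[
\max_i|\Delta_i|\le\frac1n\sum_j|\Delta_j|+\frac{C_\varphi}{n(1-\pi_n)}\sum_j\E^*[R_j\1\{j\notin S\}].
\]
The first term is $O(n^{-1/2})$ by Lemma~\ref{lem:inf}. When $j\notin S$, the observation $\xi_j$ is independent of the contents of the bag and can play the role of $\xi'$. The expectation of the second term therefore tends to zero by hypothesis.

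(b) Given $j\notin S$, the expected number of copies of $\xi_i$ is $k/(n-1)$. This is bounded, since $\limsup\pi_n<1$. If $d_{\mathrm{TV}}(\mathcal K_n(\xi_i),\mathcal K_n(\xi_j))\le\eps$, then \eqref{eq:swap} gives $|\Delta_i-\Delta_j|\le\eps k/(n-1)$. By Lemma~\ref{lem:inf}, any $N$ indices include one with $|\Delta_j|\le(1-\pi_n)^{-1}N^{-1/2}$. Thus $\max_i|\Delta_i|\le\eps k/(n-1)+o_p(1)$ for every $\eps>0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:length} and \ref{thm:lower}}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
By symmetry it suffices to treat $I^+$.

(a) Put $\widehat Q(u)=Y_{(D+1-\lceil Du\rceil)}-\widehat W$. Then $\int_0^1\widehat Q=0$, so
\begin{equation}\label{eq:quant}
I^+-\widehat W=\int_0^1\psi'\widehat Q=\int_0^1(\psi'-1)\widehat Q\le c_q\hat s_q
\end{equation}
by H\"older's inequality. Differentiating \eqref{eq:psi} gives
\begin{equation}\label{eq:der}
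\psi'(\Phi(x))=\E\exp(-LTx-L^2T^2/2).
\end{equation}
By Minkowski's inequality, $\|\psi'\|_{q/(q-1)}\le\E\exp\{L^2T^2/(2(q-1))\}$. This is finite when $L^2<q-1$, that is, when $q>1/(1-p)$. Squaring \eqref{eq:der} and integrating against $\phi$ gives $\int\psi'^2=\E\exp(L^2TT')$, and hence the formula for $c_2$.

(b) Assume $W=0$ and $\sigma_n=1$, and let $\bar g=n^{-1}\sum_ig(\xi_i)$. The remainder in the linear expansion is uniformly integrable, so it tends to zero in $L^1$. The Lindeberg condition gives $\sqrt n\,\bar g\Rightarrow N(0,1)$. It also shows that the numbers $g(\xi_i)$ satisfy the conditions of (R4) in probability. Since $D\to\infty$, we get $\widehat W=\sqrt k\,\bar g+o_p(1)$, which proves the first claim. We also get that the empirical law of the $Y_d-\widehat W$ converges weakly, in probability, to $N(0,1-p)$.

The $q$th absolute moment of this empirical law is $O_p(1)$. Choose $q_1\in(1/(1-p),q)$. Then $\widehat Q(u)\to\sqrt{1-p}\,\Phi^{-1}(1-u)$ in $L^{q_1}(0,1)$, in probability. By the bound in (a), $\psi'$ stays bounded in the dual space. By \eqref{eq:der}, $\int_0^1\psi'(u)\Phi^{-1}(1-u)\,du=L\,\E T$. So \eqref{eq:quant} gives $I^+-\widehat W\to\sqrt p\,\E T$ in probability.
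\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use the classical fact that one mean below $\sqrt{2\log M}$ cannot be detected among $M$ normal coordinates \cite{IS}. Since $p>1-1/q$, we can choose $\lambda\in(0,1)$ with $p\lambda>1-1/q$. For a large integer $M$, fixed as $n\to\infty$, put
\[
\mu=\sqrt{2\lambda\log M},\qquad t=\frac{q}{q-1}\sqrt p\,\mu .
\]
Let $P_0=N(0,I_M)$. Let $P_j$ be $P_0$ with its $j$th coordinate shifted by $\mu/\sqrt n$. The learner discards repeated observations and returns
\[
Y=\bigl(\max_{j\le M}V_j-t\bigr)_+,\qquad V=|S|^{-1/2}\sum_{i\in S}\xi_i .
\]
(Without replacement, $-Y/\sqrt k$ is the optimal value of a sampled linear program over a simplex.)

Under $P_j$, given $S$, the vector $V$ is standard normal with its $j$th coordinate shifted by $\mu\sqrt{|S|/n}$. Since $|S|/n\to p$ in probability, under each $P_j$ the output $Y$ converges with all its moments to a nonconstant limit. This gives Assumption~\ref{as:ui}. Replacing one observation changes $Y$ by at most $(\max_i|\xi_i|+|\xi'|)/\sqrt{|S|}=o_p(1)$. So Assumption~\ref{as:inf} holds by Proposition~\ref{prop:crit}(a).

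\emph{The targets are far apart.} Under $P_0$ the law of $Y$ does not depend on $n$. Let $\theta_0$ be its mean and $b$ its $L^q$ norm. Then $b^q\le M\E(Z-t)_+^q\le C_qMe^{-t^2/2}$, so
\[
b\le C_q^{1/q}M^{1/q-qp\lambda/(q-1)^2}.
\]
Under $P_1,\dots,P_M$ the target has a common value $\theta_{1,n}$. Its limit satisfies
\[
\theta_1\ge\Phi(\sqrt p\,\mu-t-1)=M^{-p\lambda/(q-1)^2-o(1)}\qquad(M\to\infty).
\]
Thus $\theta_1/b\ge M^{p\lambda/(q-1)-1/q-o(1)}\to\infty$. Since $\theta_0\le b$ and $\|Y-\theta_0\|_q\le2b$ under $P_0$, for large $M$ we have $\theta_1-\theta_0>C\|Y-\theta_0\|_q$.

\emph{The data laws are close.} The likelihood ratio of the mixture $M^{-1}\sum_{j\ge1}P_j^{\otimes n}$ to $P_0^{\otimes n}$ is
\[
\mathcal L=\frac1M\sum_{j=1}^M\exp(\mu X_j-\mu^2/2),\qquad X=n^{-1/2}\sum_i\xi_i .
\]
Take $1<s<\min\{2,1/\lambda\}$. Under $P_0$, the von Bahr--Esseen inequality gives
\[
\E|\mathcal L-1|^s\le8M^{1-s}e^{s(s-1)\mu^2/2}=8M^{(s-1)(s\lambda-1)} .
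\]
For large $M$, the total variation distance is therefore at most $\eps$ for all $n$.

Under the mixture, $J_n$ contains $\theta_{1,n}$ with probability at least $1-\alpha-o(1)$. Under $P_0$ it therefore contains both $\theta_0$ and $\theta_{1,n}$ with probability at least $1-2\alpha-\eps-o(1)$. This proves the theorem.
\end{proof}

\subsection{Proofs of Section \ref{sec:app}}

We begin with a decomposition of a group average $Y$. Let $U$ be its conditional mean given the $m$ observations of its subsample. This is a U-statistic whose kernel is $H_k$, symmetrized and averaged over the seed; we use $g_k$ and $\zeta_k$ for that kernel. Write
\begin{equation}\label{eq:group}
Y-W=\underbrace{\frac km\sum_{i=1}^mg_k(\xi_i)}_{E_1}+\underbrace{(U-W-E_1)}_{E_2}+\underbrace{(Y-U)}_{E_3}.
\end{equation}
Put $\sigma^2=\Var H_k$ and $v=\Var Y=(1-1/G)\Var U+\sigma^2/G$. By \eqref{eq:hoef}, and by the Marcinkiewicz--Zygmund inequality given the data, for $q\ge2$,
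\begin{equation}\label{eq:groupb}
v\ge\max\Bigl\{\frac{k^2\zeta_k}m,\frac{\sigma^2}G\Bigr\},\qquad
\|E_2\|_2\le\frac km\,\sigma,\qquad
\|E_3\|_q\le\frac{C_q}{\sqrt G}\|H_k-W\|_q .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The differences of $H_k$ and $U$ are at most $K/k$ and $K/m$. By McDiarmid's inequality, $\|H_k-W\|_q=O(k^{-1/2})$ and $\|U-W\|_q=O(m^{-1/2})$ for each $q$. Hence $\|Y-W\|_q=O(n^{-1/2}+(Gk)^{-1/2})$. Since $\sigma^2\ge k\zeta_k$, the first bound in \eqref{eq:groupb} shows that $\sqrt v$ is at least of this order. So $Y$ has bounded kurtosis, Assumption~\ref{as:ui} holds, and $s_n\ge cn^{-1/2}$.

An observation of the subsample enters each bag with probability $k/m$. Thus $\E_\omega|Y-Y^{(i)}|\le K/m=o(s_n)$. Proposition~\ref{prop:crit}(a) and Theorem~\ref{thm:wor} give validity, and Theorem~\ref{thm:length}(a) gives the length.

If $k=o(n)$ and $Gk/n\to\infty$, then $E_2$ and $E_3$ are $o_p(n^{-1/2})$ by \eqref{eq:groupb}. The function $g_k/\sqrt{\zeta_k}$ is uniformly bounded. So Theorem~\ref{thm:length}(b) applies to the group average, with $\sigma_n=k\sqrt{\zeta_k/m}$.
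\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rf}]
(a) Here $v\ge c/G$, so $k/m=o(\sqrt v)$. In \eqref{eq:group}, $E_1$ is a sum of independent centered terms bounded by $2Kk/m$, with total variance at most $v$. Hence $\|E_1\|_4=O(\sqrt v)$. By \eqref{eq:groupb}, $\|E_3\|_4=O(\sqrt v)$ and $\|E_2\|_2=o(\sqrt v)$. So $(Y-W)^2/v$ is uniformly integrable, which gives Assumption~\ref{as:ui} with $s_n$ of order $\sqrt v$.

Next, $\E_\omega|Y-Y^{(i)}|\le2Kk/m=o(s_n)$, so Proposition~\ref{prop:crit}(a) and Theorem~\ref{thm:wor} give validity. Since $m/n\le1/3$, Theorem~\ref{thm:length}(a) applies with $q=2$, and the length is $O_p(\sqrt v)$. Finally,
\[
v\le\frac{k^2\zeta_k}m+\frac{k^2\sigma^2}{m^2}+\frac{\sigma^2}G=O\Bigl(\Var U_{n,k}+\frac1G\Bigr).
\]

(b) Bounded outputs with variance bounded below satisfy Assumption~\ref{as:ui}. We check Proposition~\ref{prop:crit}(b). In case (i), take the categories as cells. In case (ii), $d_{\mathrm{TV}}(\mathcal K_n(x),\mathcal K_n(y))\le|x-y|/b_n$, and we take as cells the cubes of side $1/\lceil\sqrt r/(\eps b_n)\rceil$. In both cases, two points in one cell are within $\eps$ in total variation, and the smallest cell probability is of larger order than $(\log n)/n$. A Chernoff bound and a union bound show that the smallest cell count diverges in probability. Theorems~\ref{thm:wor} and~\ref{thm:wr} now apply.
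\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saa}]
Replacing $\xi_i$ by $\xi'$ changes $H_k$ by at most $(\bar h(\xi_i)+\bar h(\xi'))/k$. The Doob martingale differences of $H_k$ thus have $L^4$ norm $O(1/k)$, and Burkholder's inequality gives $\|H_k-W_k\|_4=O(k^{-1/2})$. With the variance condition, the kurtosis is bounded and $s_n$ is of order $k^{-1/2}$. Moreover $\max_i|Y-Y^{(i)}|=O_p(n^{1/4}/k)=o_p(s_n)$. Apply Proposition~\ref{prop:crit}(a) and Theorem~\ref{thm:wor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sel}]
Let $N_i$ be the number of copies of $\xi_i$ in the bag, and put $V=k^{-1/2}\sum_iN_i\xi_i$. Under either scheme, $k/n$ converges to a positive constant, the moments of $N_i$ are bounded, $\max_iN_i=O_p(\log n)$, and $k^{-1}\sum_iN_i^2$ converges in probability to a positive constant. Condition on the $N_i$. The Lindeberg theorem shows that $V$ converges in law to a nondegenerate Gaussian vector, and the Marcinkiewicz--Zygmund inequality shows that all its moments are bounded. So $Y=\Psi(V)$ converges with all its moments to a nonconstant limit. This gives Assumption~\ref{as:ui}, with $s_n$ bounded away from zero.

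Replacing one observation changes $V$ by $o_p(1)$, uniformly in $i$. Since $\Psi$ is almost surely continuous at the limit of $V$, we get $\max_i|Y-Y^{(i)}|\to0$ in probability. Proposition~\ref{prop:crit}(a) gives Assumption~\ref{as:inf}, and Theorems~\ref{thm:wor} and~\ref{thm:wr} give validity.
\end{proof}

\end{document}
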